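\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Lip}{Lip}

\title{Consistency of Sinkhorn Registration using Lipschitz Estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

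\begin{document}
\maketitle

\begin{abstract}
Diffeomorphic registration with a Sinkhorn divergence is statistically consistent, and its excess risk decays as $n^{-1/2}$. De Lara, Gonz\'alez-Sanz and Loubes obtained this rate by controlling more than $d$ derivatives of the deformations and of the transport potentials, $d$ being the ambient dimension. We give a short proof of their theorem in which neither is ever differentiated. A one-line variation constrains the optimal vector fields, and this constraint lets Gr\"onwall's lemma bound the Gaussian complexity of the optimal deformations. As a by-product, the rate holds in every dimension for Lipschitz vector fields and locally Lipschitz costs.
\end{abstract}

\section{Introduction}

Diffeomorphic registration aligns two shapes by moving one of them along the flow of a time-dependent vector field. The field is selected by balancing its kinetic energy against a loss that measures the remaining mismatch \citep{younes2010}. For shapes encoded as probability measures, entropic optimal transport supplies convenient losses \citep{feydy2017}, notably the Sinkhorn divergences \citep{feydy2019}.

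In practice the measures are known only through samples of size $n$. \citet[Theorem 5.2]{delara2022} proved that the empirical optimal fields converge, along subsequences, to optimal fields of the population problem. They also bounded the expected excess risk by a multiple of $n^{-1/2}$ when the fields and the ground cost have more than $d$ continuous derivatives. Their argument treats all the fields of bounded energy at once. It bounds the successive derivatives of the flows and of the optimal potentials, combines them through Fa\`a di Bruno's formula, and concludes with the bracketing entropy of smooth functions on $\R^{2d}$ and an entropy integral.

This paper proves the theorem without any of these steps. The observation is that only \emph{optimal} fields need to be considered. Since the loss is Lipschitz under uniform displacements of the points, an optimal field $v$ satisfies
\begin{equation}\label{eq:idea}
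\langle v,w\rangle\le L\int_0^1\sup_{y}|w_t(y)|\dd t\qquad\text{for every field } w,
\end{equation}
where $L$ does not depend on the measures. Inserting one particular $w$ yields a linear integral inequality for the Gaussian complexity of the optimal flows, and the rate follows. The tools we import are entropic duality, Gr\"onwall's lemma, symmetrization and the Sudakov--Fernique inequality. The condition linking smoothness and dimension disappears along the way.

\paragraph{Related work}
We know of no proof of the theorem other than the original one, but several of our steps have precedents. Changing one marginal at a time in the dual problem is due to \citet{mena2019}; see also \citet{groppe2023}. \citet{luise2020} made this comparison uniform over push-forward maps for the quadratic cost. Their route would shorten the original proof, but it still requires about $d/2$ derivatives of the maps, of the potentials and of their compositions, followed by an entropy estimate. \citet{rigollet2022} need no smoothness, but treat a fixed pair of measures. \citet{reshetova2023} remove the logarithm in the potentials by a contraction inequality, as we do. The non-negativity of the divergence comes from \citet{feydy2019}, and the existence argument is the usual direct method \citep{glaunes2005}; we include both proofs.

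On the side of flows, \eqref{eq:idea} is a weak form of the classical momentum representation of optimal fields \citep{glaunes2005,younes2010}. Peeling off Lipschitz maps and convex combinations is standard for neural networks \citep{bartlett2002}, and \citet{e2022} and \citet{han2021} bound the Rademacher complexity of flows driven by mixtures of ReLU units. We borrow this scheme. \citet[Appendix B.4]{vialard2020} state a complexity bound for flows of bounded energy by integrating that of the fields over time. We do not rely on it: the points at which a field is evaluated move with the field, and our Gr\"onwall step is there to account for this dependence. Our contribution is to notice that optimality, through \eqref{eq:idea}, makes the peeling scheme applicable to registration.

\paragraph{Outline}
Section~\ref{sec:prelim} fixes the notations. Sections~\ref{sec:diffeo} and~\ref{sec:ot} present the registration problem and the loss, with one stability lemma each. Section~\ref{sec:main} states the theorem and the propositions leading to it. Appendix~\ref{sec:background} collects the classical inequalities we use, and Appendix~\ref{sec:proofs} contains the proofs.

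\section{Preliminaries and notations}\label{sec:prelim}

We write $|\cdot|$ for Euclidean norms, $B_r$ for the closed centered ball of radius $r$ in $\R^d$, and $\Lip(\psi)$ for the Lipschitz constant of a map $\psi$. The set of Borel probability measures on $E$ is $\PP(E)$. We set $\mu(f):=\int f\dd\mu$ and denote by $F_\sharp\mu$ the image of $\mu$ under $F$. Throughout, $\X\subset\R^d$ is compact.

Given points $x_1,\dots,x_n\in\X$, the \emph{Gaussian complexity} of a uniformly bounded class $\F$ of maps from $\X$ to $\R^m$ is
\[
G(\F):=\frac1{\sqrt n}\,\E\sup_{F\in\F}\sum_{i=1}^n\gamma_i\cdot F(x_i),
\]
where $\gamma_1,\dots,\gamma_n$ are independent standard Gaussian vectors of $\R^m$.

\section{Diffeomorphic measure transportation}\label{sec:diffeo}

In this section we recall how vector fields generate deformations, and then set up the matching problem.

\subsection{Flows of vector fields}

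\begin{assumption}\label{hyp:V}
The space $V$ is a Hilbert space of vector fields on $\R^d$, and there is $c_V>0$ such that $\norm{u}_\infty\le c_V\norm{u}_V$ and $\Lip(u)\le c_V\norm{u}_V$ for all $u\in V$.
\end{assumption}

This holds whenever $V$ embeds continuously in the space of $\mathcal C^p$ fields with bounded derivatives for some $p\ge1$, which covers the setting of \citet{delara2022}. Let $L^2_V:=L^2([0,1],V)$, with inner product $\langle\cdot,\cdot\rangle$ and norm $\norm{\cdot}$. By the Cauchy--Lipschitz theorem, each $v\in L^2_V$ has a unique flow
\[
\phi^v_t(x)=x+\int_0^tv_s(\phi^v_s(x))\dd s,
\]
and $(\phi^v_t)^{-1}$ is the flow at time $t$ of the reversed field $s\mapsto-\mathbf 1_{s\le t}\,v_{t-s}$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:holder}
|\phi^v_t(x)-\phi^v_s(x)|\le c_V\norm v\,|t-s|^{1/2}.
\end{equation}
The only other property of flows that we need is the following.

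\begin{lemma}[Stability of the flows]\label{lm:flow}
Under Assumption~\ref{hyp:V}, for all $u,v\in L^2_V$, $x,x'\in\R^d$ and $t\in[0,1]$,
\[
|\phi^u_t(x')-\phi^v_t(x)|\le e^{c_V\norm u}\left(|x'-x|+\sup_{r\in[0,1]}\left|\int_0^r(u_s-v_s)(\phi^v_s(x))\dd s\right|\right).
\]
\end{lemma}

\subsection{The matching problem}

Fix $\lambda>0$, and let $S_{C,\eps}$ be the Sinkhorn divergence defined in Section~\ref{sec:ot}. Registering $\mu\in\PP(\X)$ onto $\nu\in\PP(\X)$ means minimizing over $L^2_V$ the functional
\[
J^{\mu,\nu}(v):=S_{C,\eps}\big((\phi^v_1)_\sharp\mu,\nu\big)+\lambda\norm v^2 .
\]
Let $\alpha,\beta\in\PP(\X)$, and let $\alpha_n,\beta_n$ be the empirical measures of the first $n$ terms of two independent i.i.d.\ sequences with laws $\alpha$ and $\beta$. The population and empirical objectives are $J_\lambda:=J^{\alpha,\beta}$ and $J_{\lambda,n}:=J^{\alpha_n,\beta_n}$.

\section{Entropic optimal transport}\label{sec:ot}

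This section defines the loss and records how it depends on its arguments.

\subsection{Sinkhorn divergences}

Fix $\eps>0$ and a ground cost $C:\R^d\times\R^d\to[0,\infty)$.

\begin{assumption}\label{hyp:C}
The cost $C$ is locally Lipschitz, and $k:=e^{-C/\eps}$ is a symmetric positive semidefinite kernel.
\end{assumption}

Let $B$ be a closed ball. For $\mu,\nu\in\PP(B)$, with $\Pi(\mu,\nu)$ their set of couplings, define
\begin{align*}
\T_{C,\eps}(\mu,\nu)&:=\min_{\pi\in\Pi(\mu,\nu)}\pi(C)+\eps\,\mathrm{KL}(\pi\,|\,\mu\otimes\nu),\\
S_{C,\eps}(\mu,\nu)&:=\T_{C,\eps}(\mu,\nu)-\tfrac12\T_{C,\eps}(\mu,\mu)-\tfrac12\T_{C,\eps}(\nu,\nu).
\end{align*}
The standard duality formula \citep[see][]{feydy2019} states that $\T_{C,\eps}(\mu,\nu)$ is the supremum, over continuous functions $f,g:B\to\R$, of
\begin{equation}\label{eq:dual}
D_{\mu,\nu}(f,g):=\mu(f)+\nu(g)-\eps\iint e^{(f(x)+g(y))/\eps}\,k(x,y)\dd\mu(x)\dd\nu(y)+\eps.
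\end{equation}
We never use that this supremum is attained.

\subsection{Stability of the divergence}

For $\rho\in\PP(B)$ and a signed measure $\sigma$ on $B$, set
\[
f_\rho(x):=-\eps\log\int k(x,y)\dd\rho(y),\qquad \norm{\sigma}_*:=\sup_{\rho\in\PP(B)}|\sigma(f_\rho)| .
\]

\begin{lemma}[Stability of the Sinkhorn divergence]\label{lm:ot}
Under Assumption~\ref{hyp:C}, let $\ell$ be the Lipschitz constant of $C$ on $B\times B$. For all $\rho,\mu,\nu,\mu',\nu'\in\PP(B)$:
\begin{itemize}
\item[(a)] on $B$, the function $f_\rho$ is $\ell$-Lipschitz and $0\le f_\rho\le\max_{B\times B}C$;
\item[(b)] $|S_{C,\eps}(\mu,\nu)-S_{C,\eps}(\mu',\nu')|\le2\norm{\mu-\mu'}_*+2\norm{\nu-\nu'}_*$;
\item[(c)] $0\le S_{C,\eps}(\mu,\nu)\le(\mu\otimes\nu)(C)$.
\end{itemize}
\end{lemma}

\section{Main results}\label{sec:main}

From now on, Assumptions~\ref{hyp:V} and~\ref{hyp:C} are in force, and we fix
\[
M:=1+\Big(\lambda^{-1}\max_{\X\times\X}C\Big)^{1/2},\qquad R:=\max_{x\in\X}|x|+c_VM,\qquad B:=B_R,\qquad L:=\frac{\ell e^{c_VM}}{\lambda},
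\]
with $\ell$ as in Lemma~\ref{lm:ot}. By \eqref{eq:holder}, $\phi^v_t(\X)\subset B$ whenever $\norm v\le M$. We start with existence, in a form that also gives convergence.

\begin{proposition}[Compactness of minimizing sequences]\label{prop:exist}
Let $\mu,\nu\in\PP(\X)$. Every minimizing sequence of $J^{\mu,\nu}$ has a subsequence converging in norm to a minimizer. Every minimizer $v$ satisfies $\norm v<M$.
\end{proposition}

We can now state the theorem.

\begin{theorem}[Consistency and rate of the empirical registration]\label{thm:main}
For each $n\ge1$, let $v^n$ be a minimizer of $J_{\lambda,n}$.
\begin{itemize}
\item[(i)] Almost surely, every subsequence of $(v^n)$ has a further subsequence along which, for some minimizer $v^*$ of $J_\lambda$,
\[
\norm{v^n-v^*}\to0\quad\text{and}\quad\sup_{t\in[0,1]}\Big\{\norm{\phi^{v^n}_t-\phi^{v^*}_t}_\infty+\norm{(\phi^{v^n}_t)^{-1}-(\phi^{v^*}_t)^{-1}}_\infty\Big\}\to0 .
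\]
\item[(ii)] There is a constant $A=A(\lambda;(\X,d);C;\eps;c_V)$ such that, for every $n\ge1$ and every minimizer $v^*$ of $J_\lambda$,
\[
\E\,\big|J_\lambda(v^n)-J_\lambda(v^*)\big|\le\frac A{\sqrt n}.
\]
\end{itemize}
\end{theorem}

This contains Theorem 5.2 of \citet{delara2022}, where the fields are $\mathcal C^p$, the cost is $\mathcal C^q$, the kernel $k$ is universal, and item (ii) requires $\min\{p,q\}>d$. If $v^n$ is not chosen measurably, $\E$ is an outer expectation.

The proof rests on two facts about the set
\[
\U:=\left\{v\in L^2_V\ :\ \norm v\le M\ \text{ and }\ \langle v,w\rangle\le L\int_0^1\sup_{y\in B}|w_t(y)|\dd t\ \text{ for all }w\in L^2_V\right\},
\]
which contains $0$. Firstly, it contains all the fields of interest.

\begin{proposition}[Localization of the optimal fields]\label{prop:opt}
For all $\mu,\nu\in\PP(\X)$, every minimizer of $J^{\mu,\nu}$ belongs to $\U$.
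\end{proposition}

Secondly, it generates a small class of test functions on $\X$, namely
\[
\HH:=\{\pm f_\rho\circ\phi^v_1\ :\ \rho\in\PP(B),\ v\in\U\}.
\]

\begin{proposition}[Complexity of the test functions]\label{prop:width}
There is a constant $A_0=A_0(\lambda;(\X,d);C;\eps;c_V)$ such that $G(\HH)\le A_0$ for all $n\ge1$ and $x_1,\dots,x_n\in\X$.
\end{proposition}

\begin{remark}
As in the original proof, the subsequence and the limit in (i) are extracted for each realization of the samples. If $v^n$ is a measurable function of $(\alpha_n,\beta_n)$, the limit can moreover be chosen non-random. Indeed, for each $u$ the variable $\liminf_n\norm{v^n-u}$ is almost surely constant by the Hewitt--Savage law. It is $1$-Lipschitz in $u$ and $L^2_V$ is separable, so its zero set, which is the set of cluster points of $(v^n)$, is almost surely a fixed set.
\end{remark}

\begin{remark}
The constant $A$ is explicit but large: it is doubly exponential in $\lambda^{-1/2}$. We claim no improvement of the constant in the smooth case.
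\end{remark}

\section{Conclusion}

The consistency of Sinkhorn registration, together with its rate, follows from Lipschitz estimates once the analysis is restricted to optimal fields. The resulting statement also covers non-differentiable costs such as $C(x,y)=|x-y|$. A natural next question is the true dependence of the constant on $\lambda$, which is very small in applications.

\appendix

\section{Preliminary results}\label{sec:background}

We use three textbook inequalities.

\paragraph{Gr\"onwall's lemma}
If $\eta$ is continuous, $b\ge0$ is integrable and $\eta(t)\le a+\int_0^tb(s)\eta(s)\dd s$ on $[0,1]$, then $\eta(t)\le a\exp\int_0^tb(s)\dd s$.

\paragraph{Symmetrization}
Let $\HH=-\HH$ be a uniformly bounded class of continuous functions on $\X$, and let $\mu_n$ be the empirical measure of $n$ i.i.d.\ points with law $\mu\in\PP(\X)$. Then, with $G$ evaluated at these points,
\begin{equation}\label{eq:sym}
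\E\sup_{h\in\HH}|(\mu_n-\mu)(h)|\le\sqrt{2\pi/n}\;\E\,G(\HH).
\end{equation}
This is \citet[Lemma 2.3.1]{vdv1996}, with random signs replaced by Gaussian variables through Jensen's inequality, at the price of a factor $\sqrt{\pi/2}$.

\paragraph{The Sudakov--Fernique inequality}
If $(Z_a)$ and $(Z'_a)$ are centered Gaussian processes on a countable set and $\E(Z_a-Z_{a'})^2\le\E(Z'_a-Z'_{a'})^2$ for all $a,a'$, then $\E\sup_aZ_a\le\E\sup_aZ'_a$ \citep[Theorem 7.2.11]{vershynin2018}. We apply it only through the following familiar consequence.

\begin{lemma}[Contraction with a parameter]\label{lm:contr}
Let $E\subset\R^m$ and $Y\subset\R^b$ be bounded, let $\F$ be a class of maps from $\X$ to $E$, and let $\psi:E\times Y\to\R^{m'}$ be Lipschitz. Then
\[
G\big(\{\psi(F(\cdot),y):F\in\F,\ y\in Y\}\big)\le\Lip(\psi)\Big(G(\F)+\sqrt b\,\sup_{y\in Y}|y|\Big).
\]
\end{lemma}

\begin{proof}
With independent standard Gaussian vectors of the appropriate dimensions, put
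\[
Z_{F,y}:=\sum_{i=1}^n\gamma_i\cdot\psi(F(x_i),y),\qquad Z'_{F,y}:=\Lip(\psi)\Big(\sum_{i=1}^n\gamma_i'\cdot F(x_i)+\sqrt n\,\gamma'_0\cdot y\Big).
\]
Both are continuous in $(F(x_1),\dots,F(x_n),y)$, so their suprema can be taken over a countable set. The increment of $Z$ between $(F,y)$ and $(\tilde F,\tilde y)$ has variance at most $\Lip(\psi)^2\sum_i\big(|F(x_i)-\tilde F(x_i)|^2+|y-\tilde y|^2\big)$, which is that of $Z'$. Apply the Sudakov--Fernique inequality and $\E|\gamma_0'|\le\sqrt b$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lm:flow}]
Subtracting the two flow equations gives
\[
\phi^u_t(x')-\phi^v_t(x)=x'-x+\int_0^t(u_s-v_s)(\phi^v_s(x))\dd s+\int_0^t\big[u_s(\phi^u_s(x'))-u_s(\phi^v_s(x))\big]\dd s .
\]
The last integrand has norm at most $c_V\norm{u_s}_V\,|\phi^u_s(x')-\phi^v_s(x)|$, and $\int_0^1\norm{u_s}_V\dd s\le\norm u$. Gr\"onwall's lemma concludes.
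\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:ot}]
(a) Integrate in $y$ the inequalities $k(x,y)\le e^{\ell|x-x'|/\eps}k(x',y)$ and $\min_{B\times B}k\le k(x,y)\le1$, and take logarithms.

(b) For fixed $g$, maximizing \eqref{eq:dual} pointwise in $f$ gives $f=-\eps\log\int k(\cdot,y)e^{g(y)/\eps}\dd\nu(y)$ and the value $\mu(f)+\nu(g)$. This value is unchanged when a constant is added to $g$. Therefore,
\[
\T_{C,\eps}(\mu,\nu)=\sup\big\{\mu(f_\rho)+\nu(g)\ :\ g\text{ continuous},\ \rho=e^{g/\eps}\nu\in\PP(B)\big\}.
\]
The constraint does not involve $\mu$, so $|\T_{C,\eps}(\mu,\nu)-\T_{C,\eps}(\mu',\nu)|\le\norm{\mu-\mu'}_*$. By symmetry, the same holds in the second argument. Adding up over the three terms of $S_{C,\eps}$ gives (b).

(c) The upper bound follows from $\T_{C,\eps}\ge0$ and the choice $\pi=\mu\otimes\nu$. For the lower bound, $D_{\mu,\mu}$ is concave and symmetric in $(f,g)$, so $\T_{C,\eps}(\mu,\mu)=\sup_fD_{\mu,\mu}(f,f)$, and likewise for $\nu$. With $\sigma:=e^{f/\eps}\mu-e^{g/\eps}\nu$,
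\[
\T_{C,\eps}(\mu,\nu)\ge D_{\mu,\nu}(f,g)=\tfrac12D_{\mu,\mu}(f,f)+\tfrac12D_{\nu,\nu}(g,g)+\tfrac\eps2\iint k\dd\sigma\dd\sigma .
\]
The last term is non-negative. Drop it and take the supremum over $f$ and $g$.
\end{proof}

In the next two proofs we write $J:=J^{\mu,\nu}$ and $\Lambda(v):=S_{C,\eps}((\phi^v_1)_\sharp\mu,\nu)$. By Lemma~\ref{lm:ot}(a) and (b),
\begin{equation}\label{eq:lip}
|\Lambda(u)-\Lambda(v)|\le2\ell\int|\phi^u_1-\phi^v_1|\dd\mu\qquad\text{whenever }\norm u,\norm v\le M.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
By Lemma~\ref{lm:ot}(c), $\lambda\norm v^2\le J(v)$ for all $v$, and $\inf J\le J(0)<\lambda M^2$. Hence minimizers have norm less than $M$, and so do all but finitely many terms of a minimizing sequence $(u^j)$. After extraction, $u^j$ converges weakly to some $v$ with $\norm v\le M$.

Fix $x$. By weak convergence, the functions $r\mapsto\int_0^r(u^j_s-v_s)(\phi^v_s(x))\dd s$ tend to zero pointwise. They are $\frac12$-H\"older with constant $2c_VM$, so they tend to zero uniformly. Lemma~\ref{lm:flow} gives $\phi^{u^j}_1(x)\to\phi^v_1(x)$, and then $\Lambda(u^j)\to\Lambda(v)$ by \eqref{eq:lip} and dominated convergence. Consequently,
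\[
\lambda\norm{u^j-v}^2=J(u^j)-J(v)-\big(\Lambda(u^j)-\Lambda(v)\big)-2\lambda\langle v,u^j-v\rangle\longrightarrow\inf J-J(v)\le0 .
\]
Thus $u^j\to v$ in norm and $J(v)=\inf J$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:opt}]
Let $v$ be a minimizer and $w\in L^2_V$. Since $\norm v<M$, we have $\norm{v-\tau w}\le M$ for small $\tau>0$. The trajectories of $v$ issued from $\X$ stay in $B$, so \eqref{eq:lip} and Lemma~\ref{lm:flow} give
\[
0\le J(v-\tau w)-J(v)\le2\ell e^{c_VM}\tau\int_0^1\sup_{y\in B}|w_t(y)|\dd t-2\lambda\tau\langle v,w\rangle+\lambda\tau^2\norm w^2 .
\]
Divide by $2\lambda\tau$ and let $\tau\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:width}]
We first bound the complexity of $\F_t:=\{\phi^v_t:v\in\U\}$. For $y,a\in\R^d$, let $K_ya\in V$ be defined by $\langle K_ya,u\rangle_V=a\cdot u(y)$ for all $u\in V$. It is linear in $a$, and Assumption~\ref{hyp:V} gives $\norm{K_ya}_V\le c_V|a|$ and $\norm{K_ya-K_{y'}a}_V\le c_V|a|\,|y-y'|$. Using Assumption~\ref{hyp:V} once more, the map $\psi(z,(y,a)):=(K_ya)(z)$ is $2c_V^2$-Lipschitz on $B\times Y$, where $Y:=B\times B_1\subset\R^{2d}$.

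Fix $t\in[0,1]$, $v\in\U$ and $\gamma_1,\dots,\gamma_n\in\R^d$, and write $z_i(s):=\phi^v_s(x_i)$. We apply the inequality defining $\U$ to the field
\[
w_s:=\mathbf 1_{s\le t}\sum_{i=1}^nK_{z_i(s)}\gamma_i .
\]
For $s\le t$, we have $a\cdot w_s(y)=\langle K_ya,w_s\rangle_V=\sum_i\gamma_i\cdot\psi(z_i(s),(y,a))$. Hence, by the flow equation,
\[
\sum_{i=1}^n\gamma_i\cdot(\phi^v_t(x_i)-x_i)=\langle v,w\rangle\le L\int_0^t\sup_{(y,a)\in Y}\sum_{i=1}^n\gamma_i\cdot\psi\big(\phi^v_s(x_i),(y,a)\big)\dd s .
\]
Take the supremum over $v\in\U$, inside the integral on the right, and then the expectation over standard Gaussian $\gamma_i$. The suprema are continuous in time and in $(\gamma_i)$ by \eqref{eq:holder}. With $c:=\sqrt{2d}\,(R+1)$, Fubini's theorem and Lemma~\ref{lm:contr} give
\[
G(\F_t)\le2c_V^2L\int_0^t\big(G(\F_s)+c\big)\dd s .
\]
Gr\"onwall's lemma, applied to $G(\F_t)+c$, yields $G(\F_1)\le c\,e^{2c_V^2L}$.

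We now compose with $f_\rho$. By Lemma~\ref{lm:contr}, the functions $k(\phi^v_1(\cdot),y)$, for $v\in\U$ and $y\in B$, form a class of complexity at most $(\ell/\eps)\big(G(\F_1)+\sqrt d\,R\big)$. The same bound holds for their averages $\int k(\phi^v_1(\cdot),y)\dd\rho(y)$, because an average over $y$ is at most a supremum over $y$. These averages take values in $I:=[\min_{B\times B}k,1]\subset(0,1]$. Finally, $\HH$ is obtained from them through the map $(\xi,\theta)\mapsto-\theta\eps\log\xi$, which is Lipschitz on $I\times\{-1,1\}$. A last use of Lemma~\ref{lm:contr} gives the constant $A_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set
\[
\Delta_n:=\sup_{h\in\HH}|(\alpha_n-\alpha)(h)|+\sup_{h\in\HH}|(\beta_n-\beta)(h)| .
\]
Since $0\in\U$, the class $\HH$ contains the functions $f_\rho$ themselves. Lemma~\ref{lm:ot}(b) thus gives $|J_{\lambda,n}-J_\lambda|\le2\Delta_n$ on $\U$. By Proposition~\ref{prop:opt}, $\U$ contains $v^n$ and every minimizer $v^*$ of $J_\lambda$. As $J_{\lambda,n}(v^n)\le J_{\lambda,n}(v^*)$, we obtain
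\begin{equation}\label{eq:excess}
0\le J_\lambda(v^n)-J_\lambda(v^*)\le4\Delta_n .
\end{equation}
Item (ii) follows from \eqref{eq:sym} and Proposition~\ref{prop:width}, with $A:=8\sqrt{2\pi}\,A_0$.

We turn to item (i). By Lemmas~\ref{lm:flow} and~\ref{lm:ot}(a), the functions of $\HH$ are uniformly bounded and $\ell e^{c_VM}$-Lipschitz. The Arzel\`a--Ascoli theorem then provides finite nets of $\HH$ in uniform norm at every scale, and the strong law of large numbers applied to these nets gives $\Delta_n\to0$ almost surely. On this event, \eqref{eq:excess} shows that every subsequence of $(v^n)$ is minimizing for $J_\lambda$. By Proposition~\ref{prop:exist}, it has a further subsequence converging in norm to a minimizer $v^*$. Lastly, Lemma~\ref{lm:flow} gives, for all $t\in[0,1]$,
\[
\norm{\phi^{v^n}_t-\phi^{v^*}_t}_\infty\le c_Ve^{c_VM}\norm{v^n-v^*} .
\]
The same bound holds for the inverses, because reversing the fields increases neither their norms nor their distance.
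\end{proof}

\end{document}
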